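\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Perm}{Perm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Femp}{\hat{\mathcal{F}}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\nm}[1]{\|#1\|_1}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vJ}{\mathbf{J}}
\newcommand{\vK}{\mathbf{K}}
\newcommand{\vM}{\mathbf{M}}
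\newcommand{\vR}{\mathbf{R}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vY}{\mathbf{Y}}

\title{Welfare Distribution in Logit Matching Markets: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider large two-sided matching markets in which preferences follow a logit model with bounded scores. Ashlagi, Braverman and Zhao proved that, with high probability, the values and the rescaled ranks in every stable matching are close to exponentially distributed, with a rate determined by the other side of the market.

We give a short, self-contained proof. The integral that controls the probability of stability is log-convex in the matrix describing the market. One application of H\"older's inequality therefore reduces the problem to uniform preferences, where the integral is elementary.

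The proof also gives an exponentially small failure probability. As a result, the theorem extends to matchings that are stable outside a set of $o(n)$ agents.
\end{abstract}

\section{Introduction}

This paper is about how agents fare in the stable matchings \citep{GS} of a large random market. There are $n$ men and $n$ women. Every agent ranks the other side according to a logit model with personal scores, and any two scores are within a constant factor of each other.

\citet{ABZ}, henceforth ABZ, found that the outcomes in such a market have a rigid form. Each agent has an \emph{intrinsic fitness}, computed by scaling a matrix of mutual scores to be bistochastic. With high probability, in all stable matchings at once, the men's ranks divided by their fitness have a nearly exponential empirical distribution, and so do their latent values. The rate is approximately the sum of the women's values.

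Their proof is a union bound over matchings, and heterogeneity makes it long. It passes to truncated partial matchings and controls first moments, second moments and quantiles of the values in order to justify a second-order expansion. It then develops conditional concentration inequalities for weighted sums of exponentials. These feed a fixed-point argument showing that almost all men face nearly the same competition. Ranks require a further analysis conditional on stability.

We keep the union bound and replace these steps by three observations. First, a change of variables turns the expansion into an exact inequality. The only regularity we then need is that the average value is small. Second, and this is the main point, the resulting integral is log-convex in the mutual matrix. That matrix is a mixture of the uniform matrix and a remainder, so by H\"older's inequality an event that is exponentially rare in the uniform case stays exponentially rare. Third, the conversion of values to ranks is a property of individual preference lists, and can be proved without mentioning stability. No result of ABZ is used.

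\subsection{Literature}

The integral formula for the probability that a matching is stable is due to \citet{Knuth}. \citet{Pittel89,Pittel92} used it to determine the expected number of stable matchings and the trade-off between the ranks of the two sides under uniform preferences. Our Lemma~\ref{lem:uniform} is a computation of his kind. The comparison of deferred acceptance with coupon collecting, which underlies Appendix~\ref{app:DA}, goes back to \citet{Wilson}. For non-uniform preferences, \citet{Tiered} treat the man-optimal matching in tiered markets, and \citet{Menzel} treats markets with substantial outside options.

The closest work is ABZ, which contains the only earlier proof of the theorem that we know. We take from it the model, the statements and the outer plan: a union bound with a bilinear exponent and a permanent, a preliminary estimate from deferred acceptance, and the Dvoretzky--Kiefer--Wolfowitz inequality.

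Two tools come from extremal combinatorics. The extension of the permanent bound of \citet{Bregman} to stochastic matrices appears in \citet{Barvinok}, who credits Samorodnitsky and Soules. That complete bipartite graphs maximize homomorphism counts among regular bipartite graphs is a theorem of \citet{GT}, extending \citet{Kahn}. We follow its proof by \citet{LZ}; see also the survey of \citet{Zhao}. Splitting a uniform part off a positive stochastic matrix is Doeblin's classical device.

\subsection{Notations}

We write $[n]=\{1,\dots,n\}$ and use boldface for vectors and matrices. The $n\times n$ matrix with all entries $1/n$ is $\vJ$, and $\Perm$ is the permanent. The distribution function of $\Exp(\lambda)$ is $F_\lambda$, and $\Femp(\vz)$ is the empirical distribution function of the coordinates of $\vz$.

An event holds \emph{with exponentially high probability} (w.e.p.) if it has probability at least $1-e^{-cn}$ for all $n\ge n_0$. Here $c>0$ and $n_0$ depend only on the constant $C$ below and on parameters declared fixed. Constants hidden in $O(\cdot)$ are absolute, and those in $O_C(\cdot)$ may depend on $C$.

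\section{Model}

\paragraph{Setup.}
Men and women are both indexed by $[n]$. Given positive scores $a_{ij}$ and $b_{ji}$, draw independent \emph{latent values} $X_{ij}\sim\Exp(a_{ij})$ and $Y_{ji}\sim\Exp(b_{ji})$. Man $i$ prefers women $j$ with smaller $X_{ij}$, and woman $j$ prefers men $i$ with smaller $Y_{ji}$. This is the logit model: given the beginning of man $i$'s list, its next entry is a remaining woman $j$ chosen with probability proportional to $a_{ij}$.

A matching is a bijection $\mu$ from men to women. Its value vectors $\vX(\mu)$ and $\vY(\mu)$ have coordinates $X_i=X_{i,\mu(i)}$ and $Y_j=Y_{j,\mu^{-1}(j)}$. The men's rank vector $\vR(\mu)$ has coordinates $R_i=\#\{j:X_{ij}\le X_i\}$. A pair $(i,j)$ \emph{blocks} $\mu$ if $X_{ij}<X_i$ and $Y_{ji}<Y_j$. The matchings with no blocking pair are \emph{stable}, and they form the set $\cS$.

\paragraph{The balanced form.}
Multiplying all of one agent's scores by a constant does not affect the distribution of preferences. By \citet{Sinkhorn}, every positive square matrix can be made bistochastic by scaling its rows and columns. As in ABZ, we therefore normalize the scores so that the \emph{mutual matrix}
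\[
  \vM=(m_{ij}),\qquad m_{ij}=a_{ij}b_{ji}/n,
\]
is bistochastic. The \emph{intrinsic fitness} of man $i$ is $\phi_i=\sum_j a_{ij}$, and $\bm\phi^{-1}\circ\vR(\mu)$ is the vector of rescaled ranks $R_i/\phi_i$. Their regularity assumption is in force throughout.

\begin{assumption}[Contiguity]\label{ass:C}
For a constant $C\ge1$ independent of $n$, all of the numbers $a_{ij}$, $b_{ji}$ and $nm_{ij}$ lie in $[1/C,C]$.
\end{assumption}

\section{Main results}

A \emph{$\delta$-truncated sum} of a vector in $\R_+^n$ is the sum that remains after deleting a set of at most $\delta n$ coordinates which includes the $\floor{\delta n/2}$ largest.

\begin{theorem}[Empirical distribution of values]\label{thm:values}
Fix $\eps>0$, and fix any $\delta>0$ that is sufficiently small in terms of $\eps$. Then w.e.p., for every $\mu\in\cS$ and every $\delta$-truncated sum $\lambda$ of $\vY(\mu)$,
\begin{equation}\label{eq:values}
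  \|\Femp(\vX(\mu))-F_\lambda\|_\infty\le\eps .
\end{equation}
\end{theorem}

\begin{theorem}[Empirical distribution of ranks]\label{thm:ranks}
With the same quantifiers as in Theorem~\ref{thm:values},
\begin{equation}\label{eq:ranks}
  \|\Femp(\bm\phi^{-1}\circ\vR(\mu))-F_\lambda\|_\infty\le\eps .
\end{equation}
\end{theorem}

\subsection{Discussion}

These statements contain Theorems 3.1 and 3.2 of ABZ, since deleting exactly the $\floor{\delta n/2}$ largest coordinates gives a rate that depends on $\vY(\mu)$ alone. They also contain the quantitative versions, Theorems 7.2 and 7.4 there. The rate $\nm{\vY_\delta(\mu)}$ in those theorems is one particular $\delta$-truncated sum, and their failure probability $O(\exp(-n^c))$, $c<1/2$, is improved here to $\exp(-\Omega(n))$.

\subsection{Results for approximately stable matchings}

A matching is \emph{$\alpha$-stable} if one can remove at most $\alpha n$ of its couples so that no two remaining agents block it. The exponential bound lets us take a union bound over all such removals (Appendix~\ref{app:approx}).

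\begin{theorem}\label{thm:approx}
For every fixed $\eps>0$ there is $\alpha=\alpha(\eps,C)>0$ such that, w.e.p., every $\alpha$-stable matching $\mu$ satisfies \eqref{eq:values} and \eqref{eq:ranks} for some $\lambda>0$.
\end{theorem}

ABZ prove the corresponding convergence for $\alpha<n^{-\eta}$ with $\eta>1/2$. Theorem~\ref{thm:approx} also covers the unbalanced market obtained by deleting at most $\alpha n$ men. Any stable matching of that market extends to an $\alpha$-stable matching of the full one, so both conclusions hold for it with error $\eps+\alpha$.

\section{Intuition and proof ideas}

Suppose the men and women have small values $\vu$ and $\vv$ in some matching. The pair $(i,j)$ blocks with probability about $nm_{ij}u_iv_j$, so the matching is stable with probability about $\exp(-n\vu^\top\vM\vv)$. This suggests defining, for a matrix $\vK$ and a measurable set $E\subseteq[0,1]^{2n}$,
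\[
  Z_{\vK}(E)=\int_E \exp(-n\vu^\top\vK\vv)\,d\vu\,d\vv,
  \qquad Z_{\vK}=Z_{\vK}([0,1]^{2n}).
\]
The expected number of stable matchings with values in $E$ should be at most about $\Perm(n\vM)Z_{\vM}(E)$. Lemma~\ref{lem:first} makes this precise.

When $\vM=\vJ$ the integrand is $\exp(-\nm\vu\nm\vv)$. For fixed $\vv$, this is proportional to the density of $n$ independent $\Exp(\nm\vv)$ variables. So if $E$ says that $\vu$ does not resemble such a sample, then $Z_{\vJ}(E)$ is exponentially smaller than $(e/n)^n$, the approximate size of $Z_{\vJ}$.

In general, contiguity lets us write $\vM=\theta\vJ+(1-\theta)\vK$ with $\theta>0$ constant and $\vK$ bistochastic. H\"older's inequality gives
\begin{equation}\label{eq:holder}
  Z_{\vM}(E)\le Z_{\vJ}(E)^{\theta}\,Z_{\vK}^{1-\theta}.
\end{equation}
The bad event now appears only in the first factor, and the heterogeneity only in the second. It remains to check that $Z_{\vK}$ and $\Perm(n\vM)$ are at most $(e/n)^n$ and $(n/e)^n$, up to polynomial factors. For both, the worst case is a market that splits into a bounded number of uniform markets.

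\section{Preliminaries}

\subsection{Standard tools}

We use the following two inequalities, along with those of Chebyshev, Chernoff and Azuma.

\begin{itemize}
\item \citet{Bregman}: an $n\times n$ zero-one matrix with $k$ ones in each row has permanent at most $(k!)^{n/k}$.
\item \citet{Finner}: let $f_1,\dots,f_n\ge0$ be measurable functions on $[0,1]^n$, where $f_i$ depends only on the coordinates in a set $\Gamma_i$. If each coordinate lies in exactly $k$ of these sets, then $\int\prod_i f_i\le\prod_i(\int f_i^k)^{1/k}$.
\end{itemize}

For $\delta\in(0,1)$, call $\vz\in\R_+^n$ \emph{$\delta$-typical} if $\|\Femp(\vz)-F_1\|_\infty\le\delta$ and $|\nm\vz-n|\le\delta n$. For independent $\Exp(1)$ coordinates, the first condition fails with probability $O(e^{-2\delta^2n})$ \citep{DKW}. Together with Chernoff's bound, this shows that such a vector is $\delta$-typical w.e.p.\ for each fixed $\delta$.

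\begin{lemma}\label{lem:basic}
\textup{(a)} If $\vz$ is $\delta$-typical and $|D|\le\delta n$, then $\sum_{i\in D}z_i\le 2\delta\log(e/\delta)\,n$.

\textup{(b)} We have $\|F_\lambda-F_{\lambda'}\|_\infty\le|\log(\lambda/\lambda')|$.

\textup{(c)} If $z_i'/z_i\in[e^{-s},e^s]$ for all but $sn$ indices, then $\|\Femp(\vz')-F_\lambda\|_\infty\le\|\Femp(\vz)-F_\lambda\|_\infty+2s$.
\end{lemma}

\begin{proof}
(a) At least $(e^{-t}-2\delta)n$ coordinates outside $D$ exceed $t$. Integrating over $0\le t\le\log(1/\delta)$, the coordinates outside $D$ sum to at least $(1-\delta-2\delta\log(1/\delta))n$. Subtract this from $(1+\delta)n$.
(b) The derivative of $F_\lambda(t)$ in $\log\lambda$ is $\lambda te^{-\lambda t}\le1$.
(c) The number $\Femp(\vz')(t)$ lies between $\Femp(\vz)(e^{-s}t)-s$ and $\Femp(\vz)(e^st)+s$. Now use (b).
\end{proof}

\subsection{Probability of stability}

Let $h(x)=(1-e^{-Cx})/C$, an increasing bijection from $[0,\infty)$ to $[0,1/C)$ with $x-Cx^2/2\le h(x)\le x$. Since $(1-e^{-ax})/a$ decreases in $a$,
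\begin{equation}\label{eq:h}
  1-e^{-ax}\ge a\,h(x)\qquad\text{for all } x\ge0\text{ and }0<a\le C.
\end{equation}
Let $\vU(\mu)$ and $\vV(\mu)$ be the result of applying $h$ to each coordinate of $\vX(\mu)$ and $\vY(\mu)$. We omit $\mu$ when it is clear. Call $\mu$ \emph{$\eta$-regular} if $\nm\vX+\nm\vY\le\eta n$.

\begin{lemma}\label{lem:first}
For $\eta>0$ and measurable $E\subseteq[0,1]^{2n}$, the expected number of $\eta$-regular stable matchings with $(\vU,\vV)\in E$ is at most $e^{2C\eta n}\Perm(n\vM)\,Z_{\vM}(E)$.
\end{lemma}

\begin{proof}
Fix $\mu$ and condition on $\vX(\mu)=\vx$ and $\vY(\mu)=\vy$, where $\nm\vx+\nm\vy\le\eta n$. Put $u_i=h(x_i)$ and $v_j=h(y_j)$. The pairs outside $\mu$ block independently. By \eqref{eq:h}, the probability that none of them does is
\[
  \prod_{i,j:\,j\ne\mu(i)}\Big(1-(1-e^{-a_{ij}x_i})(1-e^{-b_{ji}y_j})\Big)
  \le\exp\Big(-\sum_{i,j:\,j\ne\mu(i)}nm_{ij}u_iv_j\Big)
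  \le e^{\eta n}\,e^{-n\vu^\top\vM\vv}.
\]
The last step restores the terms with $j=\mu(i)$, each of which is at most $C\cdot x_i\cdot(1/C)=x_i$.

If $X\sim\Exp(a)$, the density of $h(X)$ at $h(x)$ is $ae^{-ax}/h'(x)\le ae^{Cx}$. So the density of $(\vU,\vV)$ at $(\vu,\vv)$ is at most
$e^{C\eta n}\prod_i a_{i,\mu(i)}b_{\mu(i),i}=e^{C\eta n}\prod_i nm_{i,\mu(i)}$.
Multiply the two bounds, integrate over $E$, and sum over $\mu$.
\end{proof}

\section{Regularity of values in stable matchings}

We need just one fact about stable matchings before taking the union bound.

\begin{proposition}\label{prop:regular}
For every fixed $\eta>0$, w.e.p.\ all stable matchings are $\eta$-regular.
\end{proposition}

The reason is that deferred acceptance cannot stop until every woman has received a proposal, and by that time most women have received a good one. The short proof is in Appendix~\ref{app:DA}.

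\subsection{Estimating the integral and the permanent}

The first lemma treats the uniform case. We will use it once with $k=n$ and once with $p=1$.

\begin{lemma}\label{lem:uniform}
Let $k\in[n]$, $r=n/k$ and $p\in(0,1]$. Suppose $\Omega\subseteq\R_+^k$ has probability at most $p$ under $\Exp(1)^{\otimes k}$, and let $E=\{(\vu,\vv)\in[0,1]^{2k}: r\nm\vv\,\vu\in\Omega\}$. Then
\[
  \int_E e^{-r\nm\vu\nm\vv}\,d\vu\,d\vv\le(e/n)^k\,p\,\big(1+\log(n^k/p)\big).
\]
\end{lemma}

\begin{proof}
Fix $\vv\ne0$ and put $w=(r\nm\vv)^k\le n^k$. The integral over $\vu$ is at most $1$. The substitution $\vz=r\nm\vv\,\vu$ shows that it is also at most $p/w$. Since $\{\vv\in\R_+^k:(r\nm\vv)^k\le w\}$ has volume $w/(r^kk!)$, the whole integral is at most
\[
  \frac1{r^kk!}\int_0^{n^k}\min(1,p/w)\,dw=\frac{p\,(1+\log(n^k/p))}{r^kk!}.
\]
Finally, $r^kk!\ge(rk/e)^k=(n/e)^k$.
\end{proof}

\begin{lemma}\label{lem:extremal}
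Let $k\in[n]$, and let $\vK$ be an $n\times n$ bistochastic matrix with entries at most $1/k$. Then
\[
  \Perm(n\vK)\le(n/e)^n\,(ek)^{n/k}
  \qquad\text{and}\qquad
  Z_{\vK}\le(e/n)^n\,(1+k\log n)^{n/k}.
\]
\end{lemma}

\begin{proof}
The matrices in question form a polytope, and its vertices have all entries in $\{0,1/k\}$. Indeed, no row or column contains exactly one entry in $(0,1/k)$. If there are such entries, they therefore contain a cycle, along which we can alternately add and subtract a small number of either sign.

In particular, each row of $k\vK$ is a convex combination of zero-one vectors with $k$ ones. The permanent is linear in each row, so Br\'egman's inequality gives $\Perm(k\vK)\le(k!)^{n/k}$. The first bound follows from $k!\le ek(k/e)^k$.

The function $\vK\mapsto Z_{\vK}$ is convex, so for the second bound we may assume that $\vK$ is a vertex. Let $\Gamma_i$ be the support of row $i$. Each $\Gamma_i$ has $k$ elements, and each $j$ lies in $k$ of these sets. Put $f_i(\vv)=\int_0^1\exp(-\frac nk u\sum_{j\in\Gamma_i}v_j)\,du$. By Finner's inequality,
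\[
  Z_{\vK}=\int\prod_{i=1}^n f_i\le\prod_{i=1}^n\Big(\int f_i^k\Big)^{1/k}
  =\Big(\int_{[0,1]^{2k}}e^{-\frac nk\nm\vu\nm\vv}\,d\vu\,d\vv\Big)^{n/k},
\]
where we wrote $f_i^k$ as an integral over $k$ copies of $u$. Apply Lemma~\ref{lem:uniform} with $\Omega=\R_+^k$ and $p=1$.
\end{proof}

\subsection{Reduction to independent exponentials}

The next proposition is the heart of the proof. Whatever is exponentially unlikely for a sample of independent exponentials happens in no stable matching.

\begin{proposition}\label{prop:reduction}
Fix $\kappa>0$, and let $\Omega\subseteq\R_+^n$ have probability at most $e^{-\kappa n}$ under $\Exp(1)^{\otimes n}$. Then w.e.p.\ no stable matching has $\nm\vV\,\vU\in\Omega$ or $\nm\vU\,\vV\in\Omega$.
\end{proposition}

\begin{proof}
By symmetry it suffices to consider $E=\{(\vu,\vv)\in[0,1]^{2n}:\nm\vv\,\vu\in\Omega\}$. Let $\theta=1/(2C)$, $\vK=(\vM-\theta\vJ)/(1-\theta)$ and $k=\floor{\theta n}$. Both $\vM$ and $\vK$ are bistochastic with entries in $[0,2C/n]\subseteq[0,1/k]$, and $n/k\le4C$ for large $n$. Lemma~\ref{lem:extremal}, and Lemma~\ref{lem:uniform} in dimension $n$, give for large $n$
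\[
  \Perm(n\vM)\le n^{O_C(1)}(n/e)^n,\qquad
  Z_{\vK}\le n^{O_C(1)}(e/n)^n,\qquad
  Z_{\vJ}(E)\le n^2(e/n)^ne^{-\kappa n}.
\]
By Lemma~\ref{lem:first} and H\"older's inequality \eqref{eq:holder}, the expected number of $\eta$-regular stable matchings with $(\vU,\vV)\in E$ is at most
\[
  e^{2C\eta n}\Perm(n\vM)\,Z_{\vJ}(E)^\theta Z_{\vK}^{1-\theta}\le n^{O_C(1)}\,e^{(2C\eta-\theta\kappa)n}.
\]
This is exponentially small for $\eta=\theta\kappa/(4C)$. By Proposition~\ref{prop:regular}, w.e.p.\ every stable matching is $\eta$-regular.
\end{proof}

\section{Empirical distribution of values and ranks}

Throughout this section $\delta>0$ is fixed and small, and $L=2C/\delta^4$.

\subsection{Empirical distribution of values}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
Let $\eta=\delta/(2L)$, and let $\Omega$ be the set of vectors that are not $\delta$-typical. By Propositions~\ref{prop:regular} and~\ref{prop:reduction}, w.e.p.\ every stable matching is $\eta$-regular and has both $\nm\vV\,\vU$ and $\nm\vU\,\vV$ $\delta$-typical. Take any such matching and put $\lambda_0=\nm\vV$, so that $\|\Femp(\vU)-F_{\lambda_0}\|_\infty\le\delta$.

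By regularity, at most $L\eta n=\delta n/2$ agents have a value above $1/L$. Every other value $x$ satisfies $(1-\delta)x\le h(x)\le x$. Lemma~\ref{lem:basic}(c) then yields
\begin{equation}\label{eq:close}
  \|\Femp(\vX)-F_{\lambda_0}\|_\infty=O(\delta).
\end{equation}

Now let $\lambda=\sum_{j\notin D}Y_j$ be a $\delta$-truncated sum. The set $D$ contains every woman with $Y_j>1/L$, so $\lambda=(1+O(\delta))\sum_{j\notin D}V_j$. Lemma~\ref{lem:basic}(a), applied to $\nm\vU\,\vV$, shows that $D$ carries only an $O(\delta\log(1/\delta))$ fraction of $\nm\vV$. Hence
\begin{equation}\label{eq:rate}
  \lambda=\big(1+O(\delta\log(1/\delta))\big)\lambda_0 .
\end{equation}
By \eqref{eq:close}, \eqref{eq:rate} and Lemma~\ref{lem:basic}(b), $\|\Femp(\vX)-F_\lambda\|_\infty=O(\delta\log(1/\delta))$. This is at most $\eps$ for small $\delta$.
\end{proof}

On the same event, in every stable matching,
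\begin{equation}\label{eq:window}
  X_i\in[L/n,\,1/L]\quad\text{for all but at most $3\delta n$ men.}
\end{equation}
Indeed, $\lambda_0\le\eta n$, so $X_i<L/n$ implies $\lambda_0U_i\le\delta$. As $\lambda_0\vU$ is $\delta$-typical, this holds for at most $2\delta n$ men.

\begin{remark}
Typicality also gives $|\nm\vU\nm\vV-n|\le\delta n$. By \eqref{eq:rate} and its counterpart for the men, the $\delta$-truncated sums of the two sides have product $(1+O(\delta\log(1/\delta)))n$. This is the trade-off between the sides described by ABZ.
\end{remark}

\subsection{Empirical distribution of ranks}

Let $G_i(t)=\#\{j:X_{ij}\le t\}$, so that $R_i=G_i(X_i)$ in every matching.

\begin{lemma}\label{lem:ranks}
W.e.p., all but at most $2\delta n$ men $i$ satisfy $|G_i(t)-\phi_it|\le3\delta\phi_it$ for every $t\in[L/n,1/L]$.
\end{lemma}

\begin{proof}
The variable $G_i(t)$ is a sum of independent indicators. Its mean lies in $[(1-Ct)\phi_it,\phi_it]$, and its variance is at most $\phi_it$. Let $t_\ell=(1+\delta)^\ell L/n$ for $\ell\ge0$. Call $i$ \emph{good} if $G_i(t_\ell)$ is within $\delta\phi_it_\ell$ of its mean for all $\ell$. Since $\phi_i\ge n/C$, Chebyshev's inequality shows that $i$ fails to be good with probability at most
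\[
  \sum_{\ell\ge0}\frac1{\delta^2\phi_it_\ell}\le\frac{2C}{\delta^3L}=\delta .
\]
Different men are independent, so w.e.p.\ all but $2\delta n$ are good. If $i$ is good, $t\le1/L$ and $t_\ell\le t\le t_{\ell+1}$, then
\[
  (1-3\delta)\phi_it\le(1-2\delta)\phi_it_\ell\le G_i(t)\le(1+\delta)\phi_it_{\ell+1}\le(1+3\delta)\phi_it.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ranks}]
By \eqref{eq:window} and Lemma~\ref{lem:ranks}, w.e.p.\ every stable matching has $|R_i/\phi_i-X_i|\le3\delta X_i$ for all but $5\delta n$ men. By Lemma~\ref{lem:basic}(c), passing from $\vX$ to $\bm\phi^{-1}\circ\vR$ adds only $O(\delta)$ to the distance from $F_\lambda$, which was $O(\delta\log(1/\delta))$.
\end{proof}

\section{Conclusion}

The exponential welfare distribution in a contiguous logit market is inherited from the uniform market. The mutual matrix contains a constant share of the uniform matrix, and H\"older's inequality preserves that share of every large deviation exponent. The argument uses the entrywise lower bound on $\vM$, so it does not settle whether a spectral gap suffices, as ABZ expect.

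\appendix

\section{Proof of Proposition~\ref{prop:regular}}\label{app:DA}

In man-proposing deferred acceptance, a free man proposes to his favorite woman among those he has not tried, and she keeps the best proposal she has received. In whatever order the free men move, the outcome is the stable matching that is worst for every woman \citep{GS,MW}. By symmetry between the sides, it suffices to show that this matching has $\nm\vY\le\eta n/2$ w.e.p.

At each step, let the proposer be a free man who has made the fewest proposals, breaking ties by index. Reveal the men's lists one entry at a time, and reveal $Y_{ji}$ only when $i$ proposes to $j$. Fix $\beta\in(0,1)$ and define the constants
\[
  q=\frac{\beta(1-e^{-\beta/C})}{2C^2},\qquad T=\lceil2/q\rceil,\qquad \gamma=e^{-2C^2T-2}.
\]
After $t$ proposals, let $N_t$ be the number of women who have received none. This is also the number of free men. Let $D_t$ be the number of women who have received none of value at most $\beta$. Both counts start at $n$ and never increase. Let $\tau$ be the first time at which $D_t\le\beta n$, or $N_t\le\gamma n$, or $t=Tn$. We claim that w.e.p.\ $D_\tau\le\beta n$.

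At a time $t<\tau$, the proposer has made at most $t/N_t\le T/\gamma$ proposals. For large $n$, each woman he has not tried is therefore next with probability between $1/(C^2n)$ and $2C^2/n$, and at least $\beta n/2$ of the women counted by $D_t$ are untried. Given the past, $D_t$ thus drops by one with probability at least $q$, while $N_t$ drops by one with probability at most $2C^2N_t/n$. With $H(m)=\sum_{\ell=1}^m1/\ell$, it follows that
\[
  D_t+qt\qquad\text{and}\qquad -nH(N_t)-2C^2t,
\]
stopped at $\tau$, are supermartingales. They run for at most $Tn$ steps, with increments bounded in absolute value by $1/\gamma+2C^2$. By Azuma's inequality, w.e.p.\ each has risen by less than $n$ at time $\tau$. Then
\[
  q\tau<2n\qquad\text{and}\qquad \log\frac{n+1}{N_\tau+1}\le H(n)-H(N_\tau)<2C^2T+1 .
\]
The first inequality gives $\tau<Tn$, and the second gives $N_\tau>\gamma n$ for large $n$. This proves the claim. So w.e.p.\ at most $\beta n$ women finish with a value above $\beta$.

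It remains to bound the total value of these women. When a woman $j$ receives her first proposal, say from $i$, record the number $b_{ji}Y_{ji}$. Given the past it has distribution $\Exp(1)$. The $n$ numbers recorded during the whole run, in order of appearance, are therefore independent, and w.e.p.\ they form a $\beta$-typical vector. Each woman's final value is at most $C$ times her recorded number. By Lemma~\ref{lem:basic}(a),
\[
  \nm\vY\le\beta n+2C\beta\log(e/\beta)\,n ,
\]
which is at most $\eta n/2$ if $\beta$ is small enough.\qed

\section{Proof of Theorem~\ref{thm:approx}}\label{app:approx}

This appendix is not needed for Theorems~\ref{thm:values} and~\ref{thm:ranks}. Fix a small $\delta>0$, let $L=2C/\delta^4$, and let $\alpha\le\delta$ be small in terms of $\delta$ and $C$. Consider the sub-market on a set $I$ of men and a set $I'$ of women, where $|I|=|I'|=n'\ge(1-\alpha)n$. Its balanced form has scores $r_ia_{ij}$ and $s_jb_{ji}$ for some positive $r_i$ and $s_j$. We first show that these factors can be taken close to $1$, by the usual contraction argument for matrix scaling \citep[cf.][]{FL}.

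Let $\rho=\max r_i/\min r_i$ and $\sigma=\max s_j/\min s_j$. Normalize so that $\min s_j=1$, and set $s_j=1$ for $j\notin I'$. The rows of $\vM$ are probability vectors with entries in $[1/(Cn),C/n]$. So the coordinates of $\vM\vs$ lie in $[1,\sigma]$ and differ from each other by at most $(1-1/C)(\sigma-1)$. Moreover, for $i\in I$,
\begin{equation}\label{eq:scaling}
  (1-C\alpha)(\vM\vs)_i\le\sum_{j\in I'}m_{ij}s_j=\frac{n'}{nr_i}\le(\vM\vs)_i .
\end{equation}
Hence $(1-C\alpha)\rho\le1+(1-1/C)(\sigma-1)$. By symmetry the same holds with $\rho$ and $\sigma$ exchanged, and together these give $\max(\rho,\sigma)\le1/(1-C^2\alpha)$. By \eqref{eq:scaling}, all $r_i$ and $s_j$ then lie in $[1-\delta,1+\delta]$ for small $\alpha$. In particular, the sub-market satisfies Assumption~\ref{ass:C} with constant $2C$.

Apply \eqref{eq:close} and \eqref{eq:window} to the sub-market. There the men's values are $X_{ij}/r_i$, and $L$ is replaced by $2L$. The failure probability is at most $e^{-cn'}$, where $c$ depends only on $\delta$ and $C$. There are at most $(e/\alpha)^{2\alpha n}$ pairs $(I,I')$, so for small $\alpha$ both conclusions hold w.e.p.\ in all these sub-markets at once.

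Every $\alpha$-stable matching $\mu$ restricts to a stable matching of one of them. Undo the factors $r_i$ and restore the removed men. We find that $\|\Femp(\vX(\mu))-F_\lambda\|_\infty=O(\delta)$ for some $\lambda$, and that $X_i\in[L/n,1/L]$ for all but $4\delta n$ men. Lemma~\ref{lem:ranks} for the full market and Lemma~\ref{lem:basic}(c) give the same $O(\delta)$ bound for the rescaled ranks. Take $\delta$ small in terms of $\eps$.\qed

\end{document}
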